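\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in, centering]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[4]

\begin{document}
\title{Shanks--R\'enyi races for products of primes\\ without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\geq 3$, $k\geq 2$ and $\theta>1$. We prove that, among the products of $k$ primes $p_1>\cdots>p_k$ with $p_1(p_2\cdots p_k)^{\theta}\leq x$, each of the $\phi(q)!$ orderings of the reduced classes modulo $q$ occurs for a set of $x$ of positive lower density. The same holds for $\theta=1$ with a slowly decreasing weight, and for the integers $p_1p_2^3p_3^4\leq x$ with no weight. We use the recently proved Riemann Hypothesis for Dirichlet $L$-functions, and assume nothing about linear independence, simplicity or central zeros. Moreover, the limiting distributions have full support, and Littlewood's oscillation theorem holds for every pair of classes. The race among the primes themselves remains open.
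\end{abstract}

\section{Introduction and statement of results}

Fix $q\geq 3$, and let $a_1,\dots,a_{\phi(q)}$ be the reduced residue classes modulo $q$, listed in any order. The race problem of Shanks and R\'enyi (see \cite{KT}) asks whether
\begin{equation}\label{SR}
\pi(x;q,a_1)>\pi(x;q,a_2)>\cdots>\pi(x;q,a_{\phi(q)})
\end{equation}
holds for arbitrarily large $x$. We study this question for products of primes.

Littlewood \cite{Lit} settled the moduli $3$ and $4$. Rubinstein and Sarnak \cite{RS} proved that \eqref{SR} holds on a set of positive logarithmic density, under the Generalized Riemann Hypothesis (GRH) and the conjecture (LI) that the non-negative ordinates of the zeros are linearly independent over $\mathbb{Q}$. Martin and Ng \cite{MN} reduced LI to the assumption that each $L$-function has enough ordinates which take part in no linear relation, and Devin \cite{Devin} weakened the conditions for the densities to exist. Under GRH alone, Kaczorowski showed that the class $1$ comes first, and also last, on sets of positive lower density \cite{Kac1}, and that all orderings of the $\psi(x;5,a)$ occur \cite{Kac2}.

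For products of $k$ primes, Dummit, Granville and Kisilevsky \cite{DGK} and Meng \cite{Meng-large} found large biases when the class of each prime factor is prescribed. When only the class of the product is prescribed, the race is again governed by zeros. Ford and Sneed \cite{FS} for $k=2$, and Meng \cite{Meng-k} for all $k$, determined its bias under GRH and LI.

In November 2026, GRH for Dirichlet $L$-functions was proved by Alp\"oge, with Claude, and verified in Lean; see \cite{Banks, Liu}. This leaves LI as the unproved hypothesis of the theory. As far as we know, every earlier result that gives all orderings for all moduli in these races assumes some form of it.

In this paper, we obtain all orderings for all moduli with no such assumption, once the race among products of $k$ primes is deformed by an arbitrarily small amount. We also do so for certain sets of integers counted in the ordinary way.

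Let $P(n)$ be the largest prime factor of $n$. Let $k\geq2$, $\theta\geq 1$, and let $w:[1,\infty)\to(0,1]$ be non-increasing. Write each product $n$ of $k$ distinct primes as $n=pm$ with $p=P(n)$, and denote
\begin{equation}\label{N-defn}
N(x;a):=\sum_{\substack{n=pm\equiv a \bmod q\\ pm^{\theta}\leq x}} w(m).
\end{equation}
The classical count is the case $\theta=1$, $w=1$. With $G:=(\mathbb{Z}/q\mathbb{Z})^{\times}$, put
$$E(x;a):=\frac{\log x}{\sqrt{x}}\Big(\phi(q)N(x;a)-\sum_{b\in G}N(x;b)\Big).$$
The vector $\bE(x):=(E(x;a))_{a\in G}$ lies in the hyperplane $V:=\{\bv\in\R^G:\sum_a v_a=0\}$.

\begin{theorem}\label{thm-k}
Let $q\geq 3$ and $k\geq 2$. Suppose that either $\theta>1$, or $\theta=1$ and $w(m)\ll(\log 2m)^{-6k}$.

i) For every ordering $a_1,\dots,a_{\phi(q)}$ of $G$, there are constants $C>1$ and $c>0$ such that, for all large $y$, the set of $x\in[y,Cy]$ with
$$N(x;a_1)>N(x;a_2)>\cdots>N(x;a_{\phi(q)})$$
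has measure at least $cy$.

ii) For every non-empty open subset $U$ of $V$, the same is true of the set of $x$ with $\bE(x)\in U$.

iii) The function $\bE(x)$ has a limiting logarithmic distribution $\mu$, and the support of $\mu$ is all of $V$.
\end{theorem}

\noindent\textbf{\textit{Remark 1.}} Theorem \ref{thm-k} covers the unweighted count ($w=1$) for every $\theta>1$. With $\theta=1$ and $w(m)=m^{-\delta}$, it covers the sum of $(P(n)/n)^{\delta}$ over the products $n\leq x$ of $k$ distinct primes, for every $\delta>0$.

\medskip

Our second result has neither a weight nor a modified cutoff. Recall that $m$ is \emph{cube-full} if $p\mid m$ implies $p^3\mid m$.

\begin{theorem}\label{thm-shape}
Let $q\geq 3$, $k\geq2$, and let $\ell_2,\dots,\ell_k\geq 3$ be integers with $\gcd(\ell_2,\dots,\ell_k,\phi(q))=1$. Let $\M$ be any set of cube-full integers which contains $p_2^{\ell_2}\cdots p_k^{\ell_k}$ for all distinct primes $p_2,\dots,p_k$. Then all the conclusions of Theorem \ref{thm-k} hold for
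$$N(x;a):=\#\{n\leq x:\ n\equiv a\bmod q,\ n=pm \text{ with } p \text{ prime},\ m\in\M,\ p\nmid m\}.$$
In particular, for every $q\geq 3$, every ordering occurs in the race among the integers $p_1p_2^3p_3^4\leq x$, where $p_1,p_2,p_3$ are distinct primes.
\end{theorem}

\noindent\textbf{\textit{Remark 2.}} One may also take for $\M$ the $\ell$-th powers, with $\ell\geq 3$ coprime to $\phi(q)$. The primes then make up a proportion $1/\zeta(\ell)$ of the integers counted, which is as close to $1$ as we please.

\medskip

Without LI, it is not known whether the set defined by \eqref{SR} has a logarithmic density. For the weights of Remark 1 we can prove this too, apart from countably many exponents.

\begin{theorem}\label{thm-density}
Let $q\geq3$, $k\geq2$, $\theta\geq1$, and take $w(m)=m^{-\delta}$ in \eqref{N-defn}. For all but countably many $\delta>0$, each ordering of the $N(x;a)$ holds on a set of $x$ whose logarithmic density exists and is positive, and ties occur on a set of logarithmic density zero.
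\end{theorem}

For primes, Littlewood's method requires one of the two contestants to be the class $1$. In our races there is no such restriction.

\begin{theorem}\label{thm-omega}
In the setting of Theorem \ref{thm-k} or Theorem \ref{thm-shape}, for all distinct $a,b\in G$,
$$N(x;a)-N(x;b)=\Omega_{\pm}\Big(\frac{\sqrt{x}}{\log x}\log\log\log x\Big).$$
\end{theorem}

\noindent\textbf{\textit{Remark 3.}} The only non-classical input is GRH for the characters modulo $q$ (Lemma \ref{lem-GRH}). A reader who prefers may take it as the sole hypothesis of Theorems \ref{thm-k}--\ref{thm-omega}.

\subsection{Littlewood's singularity and the origin of the orderings}

Littlewood's theorem rests on two facts. The sum $\sum_{\rho}e^{i\gamma t}/\rho$ has a logarithmic singularity at $t=0$, and by almost periodicity its large values near $0$ recur at large $t=\log x$. Kaczorowski \cite{Kac1,Kac2,Kac3} developed this into a method which carries orderings from bounded $t$ to sets of positive density. We take both ideas from these authors. For primes there is only one such singularity, and it affects only the class $1$.

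In our races, each cofactor $m$ places a copy of the singularity at $t=\theta\log m$, and this copy affects the class of $m$. Its coefficient is tiny when $m$ is large, but it is still unbounded. Suppose that the race has come close to a vector $\bv$. It then returns close to $\bv$ at arbitrarily large $t$, where the points $\theta\log m$, with $m$ in any given class $b$, are very dense. By approaching one of these points we give the class $b$ any further lead or deficit that we like, while the other classes keep their relative positions. We then repeat this for each class in turn. This iteration is the new ingredient.

The races are still biased on average. By \eqref{Z-series} below, the $a$-th coordinate of the mean of $\mu$ is
$$-\sum_{\chi\neq\chi_0}\bar{\chi}(a)\big(\mathbf{1}_{\chi^2=\chi_0}+2\operatorname{ord}_{s=1/2}L(s,\chi)\big)\sum_{m}\frac{\chi(m)w(m)}{m^{\theta/2}},$$
where $m$ runs over the cofactors and $\chi_0$ is the principal character. For $q=4$, $k=2$, $\theta=1$ and $w(m)=m^{-1/2}$, this equals $-C(4,a)$, where $C(q,a)=\sum_{\chi\neq\chi_0}\bar\chi(a)\sum_p\chi(p)/p$ is the bias constant of \cite{Meng-large}.

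Our method does not prove \eqref{SR}. It also does not reach $\theta=1$, $w=1$, because the series $\sum_p\chi(p)p^{-\rho}$ diverges at the zeros $\rho$ of $L(s,\chi)$.

\smallskip
\noindent\textbf{Open Problem.} Does part i) of Theorem \ref{thm-k} hold for $\theta=1$ and $w=1$?

\section{Lemmas and Preparations}

Throughout, $\chi$ is a non-principal character modulo $q$, induced by the primitive character $\chi^*$. Sums over $\rho$ run over the non-trivial zeros of $L(s,\chi^*)$ with multiplicity, and $\gamma=\Im\rho$. Implied constants may depend on $q$, $k$, $\theta$, $w$ and $\M$.

\begin{lem}[Alp\"oge, with Claude; see \cite{Banks}, Theorem 1.1, and \cite{Liu}]\label{lem-GRH}
Every zero of a Dirichlet $L$-function in the strip $0<\Re(s)<1$ has real part $\frac12$.
\end{lem}

\begin{lem}\label{lem-standard}
i) For real $j$, there are $O(\log(|j|+2))$ zeros with $j\leq\gamma<j+1$.

ii) If $x>1$ is not a prime power, then, for a constant $C(\chi)$,
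$$-\lim_{T\to\infty}\sum_{|\gamma|\leq T}\frac{x^{\rho}}{\rho}=\psi(x,\chi^*)+\frac12\log(x-1)+\frac{\chi(-1)}{2}\log(x+1)-C(\chi).$$

iii) For $y\geq 2$ and $\xi\in\R$,
$$\sum_{p\leq y}\chi(p)p^{-i\xi}\log p\ll\sqrt{y}\log^2(y(|\xi|+2)),\qquad \sum_{p\leq y}\log p=y+O(\sqrt{y}\log^2y).$$
\end{lem}

Parts i) and ii) are Theorems 10.17 and 12.10 of \cite{MV}. Part iii) is the usual consequence of Lemma \ref{lem-GRH}; see Theorem 5.15 of \cite{IK}, applied to $L(s+i\xi,\chi^*)$ and $\zeta(s)$.

\begin{defn}
For a locally square-integrable function $f$ on $\R$, and $0<h\leq\frac12$, let
$$\|f\|:=\sup_{\tau\in\R}\Big(\int_{\tau}^{\tau+1}|f(t)|^2dt\Big)^{1/2},\qquad f^h(t):=\frac{1}{2h}\int_{-h}^{h}f(t+u)\,du.$$
We call $f$ almost periodic if it is a limit of trigonometric polynomials in this (Stepanov) norm.
\end{defn}

If $f$ is almost periodic and $\varepsilon>0$, then every sufficiently long interval contains an \emph{$\varepsilon$-almost period} $s$, that is, a number with $\|f(\cdot+s)-f\|\leq\varepsilon$. This follows from the corresponding classical fact for trigonometric polynomials.

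\begin{lem}\label{lem-norm}
Let $B\geq0$ be fixed, and suppose that $|b(\rho)|\leq\log^B(|\gamma|+2)/|\rho|$. Then $f(t)=\sum_{\rho}b(\rho)e^{i\gamma t}$ converges in norm, and for $T\geq0$,
$$\Big\|\sum_{|\gamma|\geq T}b(\rho)e^{i\gamma t}\Big\|^2\ll\frac{\log^{2B+2}(T+2)}{T+1}.$$
Moreover, $f^h(t)=\sum_{\rho}b(\rho)\frac{\sin\gamma h}{\gamma h}e^{i\gamma t}$ for every $t$, and this series converges absolutely.
\end{lem}

\noindent\textit{\textbf{Proof.}} The function $K(t)=(\sin(t/2)/(t/2))^2$ is non-negative, is $\gg1$ on $[0,1]$, and has a bounded Fourier transform supported in $[-1,1]$. Integrating against $K(t-\tau)$, we see that any finite subsum has squared norm
$$\ll\sum_{|\gamma-\gamma'|\leq1}|b(\rho)b(\rho')|\ll\sum_{j\in\mathbb{Z}}\Big(\sum_{j\leq\gamma<j+1}|b(\rho)|\Big)^2,$$
where only the zeros of that subsum appear. Now use Lemma \ref{lem-standard} i). Convergence in norm allows us to average term by term. \qed

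\medskip

In particular, the function
$$X(t)=X_{\chi}(t):=-\sum_{\rho}\frac{e^{i\gamma t}}{\rho}$$
is almost periodic. We need its local behavior for both signs of $t$.

\begin{lem}\label{lem-X}
i) For almost all $|t|\leq\frac12$, we have $X(t)=\frac12\sgn(t)\log|t|+O(1)$.

ii) For $0<h\leq\frac14$ and almost all $t$ with $|t|\geq2h$,
$$X(t)-X^h(t)\ll h^{1/2}+\frac{h}{|t|}+he^{|t|/2}+\sum_{|\log n-|t||\leq h}\frac{\Lambda(n)}{\sqrt n}.$$
\end{lem}

\noindent\textit{\textbf{Proof.}} By Lemmas \ref{lem-GRH} and \ref{lem-standard} ii), for almost all $t>0$,
$$X(t)=e^{-t/2}\psi(e^t,\chi^*)+g(t),$$
where $g$ is smooth, $g'(t)\ll1+1/t$, and $g(t)=\frac12\log t+O(1)$ for $t\leq\frac12$. Since $\psi(e^t,\chi^*)$ is $O(e^t)$ and vanishes for $t<\log2$, both statements follow for $t>0$. By Lemma \ref{lem-GRH}, $1/\rho+1/\bar\rho=|\rho|^{-2}$, and so
$$X(-t)=-\overline{X(t)}-\sum_{\rho}\frac{e^{-i\gamma t}}{|\rho|^2}.$$
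The last sum is bounded, and it changes by $\ll\sum_\rho|\gamma u|^{1/2}|\rho|^{-2}\ll|u|^{1/2}$ when $t$ changes by $u$. This gives both statements for negative $t$. \qed

\begin{lem}\label{lem-multi}
Let $1\leq j\leq k$, $J\subset\{1,\dots,j\}$, $W\geq2$, $1\leq y\leq W$, and $\xi_1,\dots,\xi_j\in\R$. Then, with $L=\log(W(2+|\xi_1|+\cdots+|\xi_j|))$,
$$\sum_{\substack{W\geq p_1>\cdots>p_j\\ \prod_{l\in J}p_l\leq y}}\ \prod_{l=1}^{j}\frac{\chi(p_l)}{p_l^{1/2+i\xi_l}}\ll L^{4k}.$$
\end{lem}

\noindent\textit{\textbf{Proof.}} By Lemma \ref{lem-standard} iii) and partial summation,
\begin{equation}\label{one-prime}
\sum_{p\leq W}\chi(p)p^{-1/2-i\xi}\ll\log^3(W(|\xi|+2)).
\end{equation}
Our sum runs over primes $p_l\leq W$ subject to at most $k$ inequalities $n_1<n_2$. Here $n_1$ and $n_2$ are positive integers $\leq W_1:=2W^k$, each of them a constant or a product of some of the $p_l$. Let $g$ equal $1$ on $[1/W_1,\log W_1]$, vanish outside $(0,1+\log W_1)$, and interpolate linearly in between. Then
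$$\mathbf{1}_{n_1<n_2}=g\Big(\log\frac{n_2}{n_1}\Big)=\frac{1}{2\pi}\int_{\R}\widehat g(\xi)\Big(\frac{n_2}{n_1}\Big)^{i\xi}d\xi,\qquad \widehat g(\xi)\ll\min\Big(\log W_1,\frac1{|\xi|},\frac{W_1}{\xi^2}\Big).$$
Hence $\int|\widehat g(\xi)|\log^B(|\xi|+2)\,d\xi\ll L^{B+1}$ for each fixed $B\geq0$. After inserting these integrals, the sum splits into $j$ sums of the form \eqref{one-prime}. The result is $\ll L^{3k}L^k$. \qed

\begin{lem}[Gallagher; see \cite{Mont}, Chapter 1]\label{lem-Gal}
Let $0<\Delta\leq1$, and let the points $t_r\in[\tau,\tau+1]$ be at least $\Delta$ apart. If $S$ is continuously differentiable, then
$$\sum_r|S(t_r)|^2\leq\frac1\Delta\int_{\tau-1}^{\tau+2}|S(t)|^2dt+\int_{\tau-1}^{\tau+2}|S(t)S'(t)|\,dt.$$
\end{lem}

\section{Proof of theorems}

\subsection{The associated almost periodic function}

We treat the two settings together.

\smallskip
\noindent\textit{Case I} (Theorem \ref{thm-k}). Here $\M$ is the set of products of $k-1$ distinct primes, and a pair $(p,m)$ is \emph{admissible} if $p>P(m)$. The function $\nu(m):=w(m)m^{(1-\theta)/2}$ is non-increasing, and $\nu(m)\ll(\log2m)^{-6k}$.

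\smallskip
\noindent\textit{Case II} (Theorem \ref{thm-shape}). Here $\theta=1$, $w=1$, and $(p,m)$ is admissible if $p\nmid m$. Since its elements are cube-full, $\M$ has $O(y^{1/3})$ elements up to $y$.

\smallskip
From now on, $m$ denotes an element of $\M$. In both cases,
\begin{equation}\label{orth}
E(x;a)=\frac{\log x}{\sqrt x}\sum_{\chi\neq\chi_0}\bar\chi(a)N(x,\chi),\qquad N(x,\chi):=\sum_{\substack{(p,m)\text{ admissible}\\ pm^\theta\leq x}}\chi(pm)w(m).
\end{equation}
Denote $c_m:=\chi(m)w(m)m^{-\theta/2}$ and $Y(t)=Y_\chi(t):=X_\chi(t)-\mathbf{1}_{\chi^2=\chi_0}$. For a bounded interval $I$, let $A_I(\xi):=\sum_{m\in I}c_mm^{-i\theta\xi}$, and
$$Z_I(t):=\sum_{m\in I}c_mY(t-\theta\log m)=-\sum_{\rho}A_I(\gamma)\frac{e^{i\gamma t}}{\rho}-\mathbf{1}_{\chi^2=\chi_0}A_I(0).$$
If $M\geq1$ and $I\subset[M,2M]$, then
\begin{equation}\label{A-bound}
A_I(\xi)\ll(\log2M)^{-6k}\log^{4k}(2M(|\xi|+2)).
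\end{equation}
In Case I this follows from Lemma \ref{lem-multi} by partial summation, since $c_m=\chi(m)\nu(m)m^{-1/2}$. In Case II we have trivially $A_I(\xi)\ll M^{-1/6}$. By \eqref{A-bound}, Lemma \ref{lem-standard} i) and Lemma \ref{lem-norm}, for such $I$,
\begin{equation}\label{block}
\|Z_I\|\ll(\log2M)^{-4},\qquad \sup_t|Z_I^h(t)|\ll(\log2M)^{-6k}\log^{4k+2}(2M/h).
\end{equation}
Therefore the series $Z=Z_\chi:=\sum_{M=1,2,4,\dots}Z_{[M,2M)}$ converges in norm and almost everywhere, and
\begin{equation}\label{tail}
\|Z-Z_{[1,y]}\|\ll(\log2y)^{-3}\qquad(y\geq1).
\end{equation}
By \eqref{A-bound} and Lemma \ref{lem-norm}, we also have
\begin{equation}\label{Z-series}
Z(t)=-\sum_\rho A(\gamma)\frac{e^{i\gamma t}}{\rho}-\mathbf{1}_{\chi^2=\chi_0}A(0),\qquad A(\xi):=\sum_mc_mm^{-i\theta\xi}\ll\log^{4k}(|\xi|+2).
\end{equation}
Define
$$\bZ(t):=\Big(\sum_{\chi\neq\chi_0}\bar\chi(a)Z_\chi(t)\Big)_{a\in G}.$$
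This function is almost periodic. It takes its values in $V$, because $Z_{\bar\chi}=\overline{Z_\chi}$.

\begin{lem}\label{lem-approx}
For large $\tau$, we have $\int_\tau^{\tau+1}|\bE(e^t)-\bZ(t)|^2dt\ll\tau^{-2}$.
\end{lem}

\noindent\textit{\textbf{Proof.}} By \eqref{orth}, it suffices to show that $te^{-t/2}N(e^t,\chi)=Z(t)+O(1/\tau)$ in $L^2[\tau,\tau+1]$. Let $M=e^{\tau/(20\theta)}$, and write $N(x,\chi)=N_1(x)+N_2(x)$, where $N_1$ collects the terms with $m\leq M$.

We first bound $N_2$. In Case II, applying Lemma \ref{lem-standard} iii) for each $m$ gives
$$N_2(x)\ll(\sqrt xM^{-1/6}+x^{1/3})\log^2x,$$
which is negligible. In Case I, let $F(s)$ be the sum of $\chi(pm)w(m)(pm^\theta)^{-s}$ over the admissible pairs with $p\leq e^{\tau+1}$ and $M<m\leq e^{\tau+1}$. Since $\nu(M)\ll\tau^{-6k}$, Lemma \ref{lem-multi} and partial summation in $m$ give
$$F(\tfrac12+i\xi)\ll\tau^{-6k}(\tau+\log(|\xi|+2))^{4k}.$$
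By Plancherel's theorem,
$$\int_\tau^{\tau+1}|te^{-t/2}N_2(e^t)|^2dt\ll\tau^2\int_{\R}\frac{|F(\frac12+i\xi)|^2}{\frac14+\xi^2}d\xi\ll\tau^{2-4k}\leq\tau^{-6}.$$

Next, we examine $N_1$. Dropping the admissibility condition changes it by $O(M^2)$. Removing the prime powers from Lemma \ref{lem-standard} ii) by means of part iii), we have, for almost all $s\geq1$,
$$\sum_{p\leq e^s}\chi(p)\log p=e^{s/2}Y(s)+O(e^{s/3}).$$
By partial summation, for almost all $s\in[0.95\tau,\tau+1]$,
$$\sum_{p\leq e^s}\chi(p)=\frac{e^{s/2}Y(s)}{s}+\int_0^{\tau/2}\frac{e^{(s-z)/2}Y(s-z)}{(s-z)^2}dz+O(e^{\tau/3});$$
the omitted range $z>\tau/2$ contributes $O(e^{\tau/4})$ by Lemma \ref{lem-standard} iii). Taking $s=t-\theta\log m$ and summing over $m\leq M$, we get
\begin{equation}\label{N1}
e^{-t/2}N_1(e^t)=R_1(t)+\int_0^{\tau/2}e^{-z/2}R_2(t-z)\,dz+O(e^{-\tau/10}),
\end{equation}
where, for $j=1,2$ and $t\geq\tau/2$,
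$$R_j(t):=\sum_{m\leq M}\frac{c_mY(t-\theta\log m)}{(t-\theta\log m)^j}=\frac{Z_{[1,M]}(t)}{t^j}+j\theta\int_1^M\frac{Z_{(y,M]}(t)}{(t-\theta\log y)^{j+1}}\frac{dy}{y}.$$
By \eqref{tail}, on every unit interval in $[\tau/2,\tau+1]$ the last integral has $L^2$ norm
$$\ll\tau^{-j-1}\int_1^\infty\frac{dy}{y(\log2y)^3}\ll\tau^{-j-1}.$$
Hence \eqref{N1} gives $te^{-t/2}N_1(e^t)=Z_{[1,M]}(t)+O(1/\tau)$ in $L^2[\tau,\tau+1]$. The lemma now follows from \eqref{tail}. \qed

\subsection{The range of the almost periodic function}

Let $\Sigma$ be the essential range of $\bZ$. This is the set of $\bv$ such that $\{t\in\R:|\bZ(t)-\bv|<\varepsilon\}$ has positive measure for every $\varepsilon>0$. It is a closed, non-empty subset of $V$. The main step of the paper is the following result.

\begin{theorem}\label{thm-range}
In both Case I and Case II, $\Sigma=V$.
\end{theorem}

For $b\in G$, let $\be_b:=(\phi(q)\mathbf{1}_{a=b}-1)_{a\in G}$. These vectors span $V$. We first describe $\bZ$ near a point $\theta\log m_0$.

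\begin{lem}\label{lem-local}
Let $\tau$ be large and $h=e^{-20\tau}$. Let $b\in G$, and let $m_0\in\M$ satisfy $m_0\equiv b\bmod q$ and $t_0:=\theta\log m_0\in[\tau,\tau+1]$. Put $\sigma=\frac12w(m_0)m_0^{-\theta/2}$. Then, for almost all $u$ with $|u|\leq h^3$,
$$\bZ(t_0+u)=\bZ^h(t_0)+\sigma\sgn(u)\log|u|\;\be_b+O(1/\tau).$$
\end{lem}

\noindent\textit{\textbf{Proof.}} By the Cauchy--Schwarz inequality, $Z^h(t_0+u)-Z^h(t_0)\ll|u|^{1/2}/h\leq h^{1/2}$. So, by orthogonality, it is enough to prove for each $\chi$ that
\begin{equation}\label{local-chi}
Z(t)-Z^h(t)=\tfrac12c_{m_0}\sgn(u)\log|u|+O(1/\tau),\qquad t=t_0+u.
\end{equation}
Let $x=e^\tau$. For $m\in[M,2M)$, where $M$ is a power of $2$, put $h_m=\min(h,M^{-20\theta})$. Then $h_m$ is non-increasing in $m$, and
\begin{equation}\label{hm}
h_m\ll(xm^\theta)^{-10}.
\end{equation}
If $h_m\neq h$, then $M^\theta>x$, and by \eqref{block} the averages of $Z_{[M,2M)}$ at the scales $h$ and $h_m$ are both $O((\log2M)^{-2})$. The sum of these bounds over $M$ is $O(1/\tau)$. Thus, for almost all $t$,
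\begin{equation}\label{split}
Z(t)-Z^h(t)=\sum_mc_m\big(X(s_m)-X^{h_m}(s_m)\big)+O(1/\tau),\qquad s_m:=t-\theta\log m.
\end{equation}

For $m=m_0$ we have $s_m=u$, $h_m\asymp h$ and $|c_m|\leq x^{-1/2}$. By Lemma \ref{lem-X} i), this term equals the main term of \eqref{local-chi} plus $O(\tau x^{-1/2})$.

For $m\neq m_0$ we have $|s_m|\geq1/(2m_0)-h^3\gg1/x$ and $e^{|s_m|}\ll xm^\theta$, and we apply Lemma \ref{lem-X} ii). By \eqref{hm}, the first three terms there are $O((xm^\theta)^{-5})$, and they contribute $O(x^{-5})$ to \eqref{split}. It remains to bound the sum of $|c_m|\Lambda(n)/\sqrt n$ over the pairs $(m,n)$ with $n\geq2$ and
$$\text{(a)}\quad|s_m-\log n|\leq h_m,\qquad\text{or}\qquad\text{(b)}\quad|s_m+\log n|\leq h_m.$$
For each type, $m$ determines $n$, by \eqref{hm} and $n\ll xm^\theta$. Also $n$ determines $m$: two values $m<m'$ would give $1/(2m)\leq\log(m'/m)\leq2h_m$, contrary to \eqref{hm}.

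A pair of type (a) has $nm^\theta\asymp x$, and contributes $O(\tau x^{-1/2})$. If $\theta>1$, then $\min(m,n)\ll x^{1/(1+\theta)}$, so there are $O(x^{1/(1+\theta)})$ such pairs. In Case II there are $O(x^{1/3})$. In Case I with $\theta=1$, condition (a) forces $mn=m_0$. This is impossible, since $m$ and $m_0$ have the same number of prime factors. So type (a) always contributes $O(x^{-c})$ for some $c>0$.

A pair of type (b) has $m^\theta\asymp nx$, and so
$$\frac{|c_m|\Lambda(n)}{\sqrt n}\ll\min\Big(\frac{\Lambda(n)}{n\sqrt x},\ \sqrt x\,\frac{w(m)\log m}{m^\theta}\Big).$$
For $m\leq\exp(x^{1/4})$, we sum the first bound over $n$ and get $O(x^{-1/4})$. For larger $m$, we sum the second bound over $m$ and get $O(x^{-2})$. Here we use $w(m)m^{-\theta}\leq\nu(m)/m\ll m^{-1}(\log m)^{-12}$ in Case I, and the sparseness of $\M$ in Case II. This proves \eqref{local-chi}. \qed

\medskip

The next lemma shows that the regular part $\bZ^h(t_0)$ can be placed near any point of $\Sigma$, whatever the class of $m_0$.

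\begin{lem}\label{lem-sample}
Let $\bv\in\Sigma$, $b\in G$ and $\varepsilon>0$. There are arbitrarily large $\tau$ for which some $m_0$ as in Lemma \ref{lem-local} satisfies $|\bZ^h(t_0)-\bv|<5\varepsilon$.
\end{lem}

\noindent\textit{\textbf{Proof.}} There are positive integers $d$, $\ell$ and a class $b'\in G$ such that $dr^\ell\in\M$ and $dr^\ell\equiv b\bmod q$ for all large primes $r\equiv b'\bmod q$. In Case I, take $\ell=1$, let $d$ be a product of $k-2$ distinct primes not dividing $q$, and let $b'=bd^{-1}$. In Case II, choose integers $u_j$ with $\sum_j u_j\ell_j\equiv1\bmod\phi(q)$, and take $\ell=\ell_2$, $b'=b^{u_2}$ and $d=\prod_{j\geq3}p_j^{\ell_j}$, with distinct primes $p_j\equiv b^{u_j}\bmod q$.

For these primes $r$, put $t_r=\theta\log(dr^\ell)$, and let $Q=e^{\tau/(\ell\theta)}$. The points $t_r\in[\tau,\tau+1]$ have $r\asymp Q$, so they are $\gg1/Q$ apart. By Lemma \ref{lem-standard} iii), every subinterval of $[\tau,\tau+1]$ of length at least $Q^{-1/3}$ contains $\gg Q^{2/3}/\tau$ of them.

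Since $\bv\in\Sigma$, we have $|\bZ-\bv|<\varepsilon$ on a subset of some unit interval of measure $\beta>0$. By almost periodicity and Chebyshev's inequality, there are arbitrarily large $\tau$ such that $|\bZ-\bv|<2\varepsilon$ on a subset of $[\tau,\tau+1]$ of measure at least $\beta/2$. We take such a $\tau$, sufficiently large.

Let $\bZ_0$ be obtained from $\bZ$ by deleting the zeros with $|\gamma|>T_0:=Q^{1/4}$ in \eqref{Z-series}. By Lemma \ref{lem-norm}, $|\bZ_0-\bv|<3\varepsilon$ on a subset of $[\tau,\tau+1]$ of measure at least $\beta/4$. Split $[\tau,\tau+1]$ into $\lfloor Q^{1/3}\rfloor$ equal intervals. A proportion at least $\beta/4$ of them meet this subset. Since $\bZ_0'\ll Q^{1/4}\tau^{4k+1}$, we have $|\bZ_0-\bv|<4\varepsilon$ throughout each of those intervals. Hence
\begin{equation}\label{good}
\#\{r:\ t_r\in[\tau,\tau+1],\ |\bZ_0(t_r)-\bv|<4\varepsilon\}\gg\beta Q/\tau.
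\end{equation}

Now we compare $\bZ^h$ with $\bZ_0$, using the series in Lemma \ref{lem-norm}. For $|\gamma|\leq T_0$ the factor $\frac{\sin\gamma h}{\gamma h}$ is $1+O(h)$, and the zeros with $|\gamma|>h^{-2}$ contribute $O(h\tau^{4k+1})$ in absolute value. So, uniformly in $t$,
$$\bZ^h(t)-\bZ_0(t)=\sum_TS_T(t)+o(1),$$
where $T$ runs over the $O(\tau)$ numbers $T_0,2T_0,4T_0,\dots$ up to $h^{-2}$, and $S_T$ is the part of $\bZ^h$ with $T<|\gamma|\leq2T$. Lemma \ref{lem-norm}, applied to $S_T$ and to $S_T'/T$, gives $\|S_T\|^2\ll\tau^{8k+2}/T$ and $\|S_T'\|^2\ll\tau^{8k+2}T$. By Lemma \ref{lem-Gal},
$$\sum_{t_r\in[\tau,\tau+1]}|S_T(t_r)|^2\ll(Q/T+1)\tau^{8k+2}\ll Q^{3/4}\tau^{8k+2}.$$
It follows that $|\bZ^h(t_r)-\bZ_0(t_r)|\geq\varepsilon$ for only $O(\varepsilon^{-2}Q^{3/4}\tau^{8k+4})$ of these $r$. For large $\tau$ this is less than the number in \eqref{good}, so we may take $m_0=dr^\ell$ for a suitable $r$. \qed

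\medskip

\noindent\textbf{\textit{Proof of Theorem \ref{thm-range}.}} Let $\bv\in\Sigma$, $b\in G$, and let $\lambda\neq0$ be real. We claim that $\bv+\lambda\be_b\in\Sigma$.

Given $\varepsilon>0$, take $\tau$ and $m_0$ from Lemma \ref{lem-sample}, and let $\sigma$ be as in Lemma \ref{lem-local}. Put $u_0=\exp(-|\lambda|/\sigma)$. Since $0<\sigma\leq e^{-\tau/2}$, we have $u_0\leq h^3$ once $\tau$ is large. If $u_0/2\leq|u|\leq u_0$ and $\sgn(u)=-\sgn(\lambda)$, then $\sigma\sgn(u)\log|u|=\lambda+O(\sigma)$. By Lemma \ref{lem-local}, for almost all such $u$,
$$|\bZ(t_0+u)-\bv-\lambda\be_b|<5\varepsilon+O(1/\tau)<6\varepsilon.$$
These $u$ form a set of positive measure, and the claim follows. As $\Sigma$ is non-empty and the $\be_b$ span $V$, we conclude that $\Sigma=V$. \qed

\subsection{Proof of Theorems \ref{thm-k}--\ref{thm-omega}}

We use the standard description of limiting distributions by a compact group (compare \cite{RS, ANS}). Let $\Gamma$ be the set of distinct ordinates $\gamma$ for all $\chi\neq\chi_0$. Let $H$ be the closure of the image of the homomorphism $\iota(t)=(e^{i\gamma t})_{\gamma\in\Gamma}$, and let $\mathbb{P}$ be the Haar probability measure on $H$. By the Kronecker--Weyl theorem, $\iota(t)$ is equidistributed in $H$ along every half-line. This needs no independence.

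A trigonometric polynomial $f$ with frequencies in $\Gamma\cup\{0\}$ can be written as $\widetilde f\circ\iota$ with $\widetilde f$ continuous on $H$, and $\int_H|\widetilde f|^2d\mathbb{P}\leq\|f\|^2$. So $f\mapsto\widetilde f\in L^2(H)$ extends to limits in norm. This map preserves Fourier coefficients, and it takes $f(\cdot-s)$ to $\omega\mapsto\widetilde f(\omega\,\iota(-s))$.

\medskip

\noindent\textbf{\textit{Proof of Theorems \ref{thm-k} and \ref{thm-shape}.}} Let $U$ contain the ball in $V$ with center $\bv$ and radius $3\varepsilon$. By Theorem \ref{thm-range}, there is a unit interval $I$ such that $|\bZ-\bv|<\varepsilon$ on a subset of $I$ of measure $\beta>0$. Let $s$ be a large $(\varepsilon\sqrt\beta/2)$-almost period of $\bZ$. By Chebyshev's inequality and Lemma \ref{lem-approx}, each of the inequalities
$$|\bZ(t+s)-\bZ(t)|\geq\varepsilon,\qquad|\bE(e^{t+s})-\bZ(t+s)|\geq\varepsilon$$
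holds on a subset of $I$ of measure at most $\beta/4$. Hence $\bE(e^t)\in U$ on a subset of $I+s$ of measure at least $\beta/2$. If $C$ is large enough, then $[\log y,\log Cy]$ contains such a translate $I+s$ for every large $y$. This proves ii) with $c=\beta/2$. Part i) is the case $U=\{\bv\in V:v_{a_1}>\cdots>v_{a_{\phi(q)}}\}$.

Let $g$ be a bounded Lipschitz function on $V$. Using Lemma \ref{lem-approx}, and approximating $\bZ$ in norm by trigonometric polynomials, we get
$$\lim_{T\to\infty}\frac1T\int_1^Tg(\bE(e^t))\,dt=\int_Hg(\widetilde{\bZ})\,d\mathbb{P}.$$
So $\mu$ exists, and it is the law of $\widetilde{\bZ}$. By ii), every closed ball in $V$ of positive radius has positive $\mu$-measure. This proves iii). \qed

\medskip

\noindent\textbf{\textit{Proof of Theorem \ref{thm-density}.}} Fix $a\neq b$. We show that $\mu(\{v_a=v_b\})=0$ for all but countably many $\delta$. The theorem then follows from Theorem \ref{thm-k}, because the boundary of each region $v_{a_1}>\cdots>v_{a_{\phi(q)}}$ lies in finitely many such hyperplanes.

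Let $f_m=\sum_{\chi\neq\chi_0}(\bar\chi(a)-\bar\chi(b))\chi(m)Y_\chi$, which depends only on $m\bmod q$. For $\omega\in H$ and complex $\delta$ with $\Re(\delta)>0$, denote
$$D(\delta,\omega):=\sum_{M=1,2,4,\dots}\ \sum_{M\leq m<2M}m^{-\delta-\theta/2}\,\widetilde{f_m}\big(\omega\,\iota(-\theta\log m)\big).$$
By Lemma \ref{lem-multi}, partial summation and Lemma \ref{lem-norm}, the inner sum has $L^2(H)$ norm
$$\ll(1+|\delta|)M^{-\Re(\delta)}(\log2M)^{4k}.$$
By Fubini's theorem, for almost every $\omega$ the series converges in $L^1$ on each compact subset of $\Re(\delta)>0$. Its terms are holomorphic, so it converges locally uniformly, and $D(\cdot,\omega)$ is holomorphic. For almost every $\omega$, it is also an absolutely convergent Dirichlet series in $\Re(\delta)>1$. For real $\delta>0$, the law of $D(\delta,\cdot)$ is that of $v_a-v_b$ under $\mu$.

Suppose that $\mathbb{P}(D(\delta,\cdot)=0)>0$ for uncountably many $\delta>0$. Then there are $\beta>0$ and infinitely many distinct $\delta_j$, in a compact subinterval of $(0,\infty)$, for which this probability is at least $\beta$. The set $H_0$ of those $\omega$ with $D(\delta_j,\omega)=0$ for infinitely many $j$ has $\mathbb{P}(H_0)\geq\beta$. For almost every $\omega\in H_0$, the function $D(\cdot,\omega)$ vanishes identically, and so all of its Dirichlet coefficients vanish.

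Let $f$ be the common value of $f_m$ for $m\equiv a\bmod q$. The continuous function
$$\Phi(\omega'):=\int_{H_0}|\widetilde f(\omega\omega')|\,d\mathbb{P}(\omega)$$
on $H$ then vanishes at $\iota(-\theta\log m)$ for all $m\equiv a\bmod q$. These points are dense in $H$, since the gaps between consecutive numbers $\theta\log m$ in this class tend to $0$. Hence $\Phi=0$, and integrating over $\omega'$ gives $\widetilde f=0$. All Fourier coefficients of $f$ therefore vanish, and $f=0$ almost everywhere. But by Lemma \ref{lem-X} i), $f(t)=\frac12\phi(q)\sgn(t)\log|t|+O(1)$ near $t=0$. This is a contradiction. \qed

\medskip

\noindent\textbf{\textit{Proof of Theorem \ref{thm-omega}.}} We apply Littlewood's argument at one of the new singular points. Let $f=\sum_{\chi\neq\chi_0}(\bar\chi(a)-\bar\chi(b))Z_\chi$, and fix a large $m_0\in\M$ with $m_0\equiv a\bmod q$. By Lemma \ref{lem-local}, with $\kappa=\phi(q)\sigma>0$,
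\begin{equation}\label{large-avg}
f^\eta(t_0\mp2\eta)=\pm\kappa\log(1/\eta)+O(1)\qquad(\eta\to0^+).
\end{equation}
Let $R=\lceil1/\eta\rceil$. For small $\eta$, the number $J$ of ordinates with $|\gamma|\leq\eta^{-2}$ is at most $\eta^{-3}$. By Dirichlet's approximation theorem, there is a multiple $s$ of $R$, with $R\leq s\leq R^{J+1}$, such that $e^{i\gamma s}=1+O(\eta)$ for all these ordinates. By \eqref{Z-series} and Lemma \ref{lem-norm}, uniformly in $t$,
$$f^\eta(t+s)-f^\eta(t)\ll\eta\log^{4k+2}(1/\eta)\ll1.$$
By Lemma \ref{lem-approx} and the Cauchy--Schwarz inequality, $f^\eta(s+t_0\mp2\eta)$ differs from the corresponding average of $E(e^t;a)-E(e^t;b)$ by $O(\eta^{-1/2}/s)=O(1)$. Thus, by \eqref{large-avg}, for each choice of sign there is an $x$ with $\log x=s+O(1)$ and
$$\pm\big(E(x;a)-E(x;b)\big)\geq\kappa\log(1/\eta)-O(1).$$
As $\eta\to0$, we have $x\to\infty$ and $\log\log\log x\ll\log(1/\eta)$. Theorem \ref{thm-omega} follows. \qed

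{\footnotesize
\begin{thebibliography}{99}

\bibitem{ANS} A. Akbary, N. Ng, M. Shahabi, Limiting distributions of the classical error terms of prime number theory, \textit{Q. J. Math.} 65 (2014), 743--780.

\bibitem{Banks} W. D. Banks, The Alp\"oge--Claude proof of the Riemann hypothesis, arXiv:2612.09198.

\bibitem{Devin} L. Devin, Limiting properties of the distribution of primes in an arbitrarily large number of residue classes, \textit{Canad. Math. Bull.} 63 (2020), 837--849.

\bibitem{DGK} D. Dummit, A. Granville, H. Kisilevsky, Big biases amongst products of two primes, \textit{Mathematika} 62 (2016), 502--507.

\bibitem{FS} K. Ford, J. Sneed, Chebyshev's bias for products of two primes, \textit{Experiment. Math.} 19 (2010), 385--398.

\bibitem{IK} H. Iwaniec, E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Kac1} J. Kaczorowski, A contribution to the Shanks--R\'enyi race problem, \textit{Quart. J. Math. Oxford} (2) 44 (1993), 451--458.

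\bibitem{Kac2} J. Kaczorowski, On the Shanks--R\'enyi race problem mod 5, \textit{J. Number Theory} 50 (1995), 106--118.

\bibitem{Kac3} J. Kaczorowski, On the Shanks--R\'enyi race problem, \textit{Acta Arith.} 74 (1996), 31--46.

\bibitem{KT} S. Knapowski, P. Tur\'an, Comparative prime-number theory I, \textit{Acta Math. Acad. Sci. Hungar.} 13 (1962), 299--314.

\bibitem{Lit} J. E. Littlewood, Sur la distribution des nombres premiers, \textit{C. R. Acad. Sci. Paris} 158 (1914), 1869--1872.

\bibitem{Liu} B. Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.

\bibitem{MN} G. Martin, N. Ng, Inclusive prime number races, \textit{Trans. Amer. Math. Soc.} 373 (2020), 3561--3607.

\bibitem{Meng-k} X. Meng, Chebyshev's bias for products of $k$ primes, \textit{Algebra Number Theory} 12 (2018), 305--341.

\bibitem{Meng-large} X. Meng, Large bias for integers with prime factors in arithmetic progressions, \textit{Mathematika} 64 (2018), 237--252.

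\bibitem{Mont} H. L. Montgomery, \textit{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \textit{Multiplicative Number Theory I. Classical Theory}, Cambridge Univ. Press, 2007.

\bibitem{RS} M. Rubinstein, P. Sarnak, Chebyshev's bias, \textit{Experiment. Math.} 3 (1994), 173--197.

\end{thebibliography}
}

\end{document}
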